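\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\title{Tolerating More Edge Faults for Free via Capped $k$-Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An emulator is a sparse graph that approximates the distances of a given graph.
Every graph on $n$ nodes has an emulator with stretch $2k-1$ and $O(n^{1+1/k})$
edges. We ask how many edge faults $f$ an emulator of this size can tolerate,
for constant $k$. It is known that $f=O(n^{1/k})$ is necessary.

Bodwin, Dinitz and Nazari [ITCS 2023] showed that $n^{\Omega(1/k^2)}$ faults can
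be tolerated when $k$ is odd. They asked whether any polynomial number of faults
is free for even $k$, and what the right exponent is for odd $k$.

We show that $n^{1/(2k)}$ faults are free for every $k\ge3$. For $k\ge800$ we
construct emulators with $O(n^{1+1/k}+fn)$ edges, so the exponent is exactly
$1/k$, and under the Erd\H{o}s girth conjecture the size is optimal for all
$f\le n$. This bound cannot hold for all $k\ge3$: we prove an unconditional
lower bound showing that the exponent for $k=3$ is exactly $2/9$.

The upper bounds come from counting \emph{capped $k$-walks}, named after those that Dahlgaard,
Knudsen and St\"ockel introduced to find even cycles. We cap walks by edge
weight, and build them so that a few of their edges determine the rest.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes and positive edge
weights $w$. Let $H$ be a set of pairs of nodes, and give each pair $\{s,t\}$
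the weight $\dist_G(s,t)$. We call $H$ an \emph{$\alpha$-emulator} of $G$ if all
distances in $H$ are at most $\alpha$ times those in $G$. It is \emph{$f$-edge
fault-tolerant} ($f$-EFT) if it is an $\alpha$-emulator of $G-F$ for every set
$F$ of at most $f$ edges, the weights being recomputed in $G-F$. This model is
due to Bodwin, Dinitz and Nazari~\cite{BDN22,BDN23}. It describes an overlay
network whose links are rerouted when the underlying network is damaged.

Without faults, stretch $2k-1$ can be achieved with $O(n^{1+1/k})$
edges~\cite{ADDJS}, which is optimal under the Erd\H{o}s girth conjecture. It
was discovered in~\cite{BDN23} that polynomially many faults can sometimes be
tolerated within the same bound. Let $c_k$ be the supremum of the exponents $c$
such that, for $f=O(n^c)$, every graph has an $f$-EFT $(2k-1)$-emulator with
$O(n^{1+1/k})$ edges. That paper proves the size bound
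\[
 O\bigl(n^{1+1/k}+f^{k/(k+2)}n^{1+1/(k+2)}+f^{1/2}n^{1+1/(k+1)}+fn\bigr)
\]
for odd $k$, and $O(n^{4/3}+f^{3/5}n^{6/5}+fn)$ for $k=3$. It also shows that
$c_2=0$, and that $\Omega(fn)$ edges can be necessary, so $c_k\le1/k$. It poses
two open questions. Is $c_k>0$ for some even $k$? What is $c_k$ for odd $k$? Our
main result is the following.

\begin{theorem}\label{thm:main}
Fix $k\ge3$. Given a weighted graph on $n$ nodes and an integer $f\ge1$, one can
compute in deterministic polynomial time an $f$-EFT $(2k-1)$-emulator whose
number of edges is
\[
\begin{cases}
O\bigl(n^{1+1/k}+fn\bigr) & \text{if } k\ge800,\\
O\bigl(n^{1+1/k}+f^{3/(k+2)}n^{1+1/(k+2)}+fn\bigr) & \text{if $k$ is odd},\\
O\bigl(n^{1+1/k}+f^{2/(k+1)}n^{1+1/(k+1)}+fn\bigr) & \text{if $k$ is even}.
\end{cases}
\]
\end{theorem}

This answers the first question for every even $k\ge4$, and the second for all
but finitely many $k$. Table~\ref{tab} compares the bounds. For $4\le k<800$ we
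determine $c_k$ only up to a factor of at most two. We have not tried to
optimize the constant $800$.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\toprule
 & Known from~\cite{BDN23} & This paper\\
\midrule
$k=3$ & $2/9\le c_3\le1/3$ & $c_3=2/9$\\
odd $k\ge5$ & $2/(k(k+1))\le c_k\le1/k$ & $c_k\ge2/(3k)$\\
even $k\ge4$ & $0\le c_k\le1/k$ & $c_k\ge1/(2k)$\\
$k\ge800$ & as above & $c_k=1/k$\\
\bottomrule
\end{tabular}
\caption{The exponent of free fault tolerance.}\label{tab}
\end{table}

\subsection{Hardness of tolerating faults}

One might expect the bound $O(n^{1+1/k}+fn)$ to hold for every $k\ge3$. It fails
for $k=3$, where the middle term of the upper bound in~\cite{BDN23} turns out to
be necessary.

\begin{theorem}\label{thm:lower}
Fix $\eps>0$. For all sufficiently large $n$ and all
$n^{2/9}\le f\le n^{1/2-\eps}$, there is an unweighted graph on $n$ nodes for
which every $f$-EFT $5$-emulator has $\Omega(f^{3/5}n^{6/5})$ edges.
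\end{theorem}

For $f=n^c$ with $c>2/9$ this is polynomially more than $n^{4/3}$. Hence
$c_3=2/9$, which settles a case singled out in~\cite{BDN23}.

\subsection{Other results}

For every $k\ge3$, Theorem~\ref{thm:main} gives the optimal size $O(fn)$ as soon
as $f\ge n^{1/(k-1)}$. The spanners of~\cite{BDR22} reach this size at
$f=n^{2/(k+1)}$ for odd $k$ and at $f=n^{2/k}$ for even $k$. Our analysis uses
only the double-blocking property of~\cite{BDN23}, so all our size bounds also
hold for the exact greedy algorithm of that paper.

\subsection{Capped $k$-walks}

Dahlgaard, Knudsen and St\"ockel~\cite{DKS} order the nodes of a graph and count
the walks whose first node is the largest. A peeling argument shows that there
are many such walks for any order, while a forbidden cycle limits their number.
Our count has a similar shape, with an order on the edges. In our graphs short cycles are
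allowed, but are restricted as follows.

\begin{definition}\label{def:blocked}
An \emph{$(n,d,g)$-blocked graph} is a simple bipartite graph with at most $3n$
nodes, exactly $nd$ edges and maximum degree at most $d$. Its edges are totally
ordered from light to heavy. They also carry a symmetric, irreflexive
\emph{conflict} relation, in which each edge has at most $g$ conflicts, and the
following holds.
\begin{itemize}
\item[(B)] Suppose that a closed walk of length $\ell$ uses its heaviest edge
$e$ exactly once. If $\ell\le2k$, it contains an edge that conflicts with $e$.
If $\ell\le k+1$, it contains two distinct such edges.
\end{itemize}
\end{definition}

\begin{definition}
A walk is \emph{capped} if none of its edges is heavier than its first. Every
$1$-walk is \emph{folded}. If $P,Q$ are folded $L$-walks with the same last
node, and the first edge of $P$ is at least as heavy as that of $Q$, then $P$
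followed by the reversal of $Q$ is a folded $2L$-walk. An \emph{$L$-link} is a
folded $L$-walk or the reversal of one. We compare links by their heaviest
edges. An \emph{$L$-chain} is a concatenation of $L$-links, each no heavier than
the one before.
\end{definition}

Folded walks are capped, by induction. We only use $L=1$ and $L=16$. For an edge
$e$, let $Z(e)$ consist of the endpoints of $e$ and of all edges that conflict
with $e$. Thus $|Z(e)|\le2g+2$.

\begin{definition}
A walk $(x_0,\dots,x_\ell)$ is \emph{generic} if
\[
 \dist\bigl(x_j,Z(x_{i-1}x_i)\bigr)\ge j-i
 \qquad\text{for all }1\le i\le j\le\ell,
\]
and the same holds for its reversal.
\end{definition}

\begin{definition}
Let $a=\lfloor(k-1)/2\rfloor$ and $b=k-1-a$. The \emph{halves} of a $k$-walk
$(x_0,\dots,x_k)$ are $(x_{a+1},x_a,\dots,x_0)$ and $(x_a,x_{a+1},\dots,x_k)$.
Their common first edge is its \emph{cap}. The set $\C_L$ of \emph{capped
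$k$-walks} consists of the $k$-walks each of whose halves is capped, generic,
and a subwalk of an $L$-chain.
\end{definition}

We bound the number of these walks from both sides.

\begin{lemma}\label{lem:upper}
In an $(n,d,g)$-blocked graph with $d\ge g\ge2$ we have
$|\C_L|^2=O\bigl(n^3d^k(1+\mu)\bigr)$ in each of the following cases:
\begin{enumerate}
\item $k\ge800$, $L=16$ and $\mu=1$;
\item $k$ is odd, $L=1$ and $\mu=g^3/d^2$;
\item $k$ is even, $L=1$ and $\mu=g^2/d$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:many}
There is a constant $K=K(k)\ge1$ such that every $(n,d,g)$-blocked graph with
$g\ge2$ and $d\ge Kg$ has $|\C_L|=\Omega(nd^k)$ for $L\in\{1,16\}$.
\end{lemma}

\subsection{Techniques and overview}

To prove Lemma~\ref{lem:upper} we count pairs of capped $k$-walks with the same
ends. Their caps must conflict. Moving outwards from the caps, the two walks
merge after $i$ steps on one side and $j$ steps on the other, and (B) forces
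$i+j\ge k/2$. So we must count the ways in which walks from two given nodes can
first meet after exactly $j$ steps. The trivial bound is $d^j$. We first save a
factor of $d/g$, which suffices for small $k$.

The optimal bound requires saving a factor of $d$. Here we reveal the two walks
by repeatedly exposing the heaviest unknown edge, for which there are usually
only $O(g)$ candidates. If the weights decrease along the walks, this exposes
the edges one at a time and gains nothing. Folding avoids the problem. In a
folded $L$-walk at most $1+\log_2L$ edges are heavier than all later ones, so
most edges are skipped. At the same time, folded walks make up a constant
fraction of all walks.

\subsection{Related work}

\paragraph{Fault-tolerant spanners and emulators.}
Fault-tolerant spanners of general graphs were introduced in~\cite{CLPR}. For
vertex faults, $O(f^{1-1/k}n^{1+1/k})$ edges suffice, and this is tight under
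the girth conjecture~\cite{BDPW,BP}. Better bounds hold for spanners under edge
faults~\cite{BDR22} and for emulators under vertex faults~\cite{BDN22}. Under
the same conjecture, all three settings cost a polynomial factor in $f$. See
\cite{BL,PPT} for recent work on other fault models and stretch guarantees.

The work closest to ours is~\cite{BDN23}. Property (B) is its double-blocking
property, and it also counts paths whose heaviest edge is in the middle. Our
algorithm is its greedy algorithm, made polynomial by the method of Dinitz and
Robelle~\cite{DR}, as is also done there. What is new is the analysis. The
reduction to bounded degrees and conflicts, and case (i) of
Lemma~\ref{lem:tops}, follow~\cite{BDR22}. Lower bounds from blow-ups of
high-girth graphs appear in~\cite{BDPW,BDN22}. Ours replaces each edge by many
disjoint bicliques instead of one.

\paragraph{Counting walks.}
From~\cite{DKS} we take the term ``capped'', and that paper also proves its lower
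bound by peeling. We do not use its matrix norm. Capped walks were later used to list even
cycles~\cite{VW}. Reflecting walks by Cauchy--Schwarz is a standard device, and
so is charging a bad walk to a minimal bad subwalk (see e.g.~\cite{CJL}).

\subsection{Notation}

The length of a walk is its number of edges, and a path is a walk without
repeated nodes. Subwalks are contiguous and keep their direction. In a blocked
graph, $\dist$ counts edges. Throughout, $k\ge3$. Hidden constants depend only
on $k$, and in Theorem~\ref{thm:lower} on $\eps$.

\section{Constructing the emulator}

In this section we derive Theorem~\ref{thm:main} from Lemmas~\ref{lem:upper}
and~\ref{lem:many}, which are proved in Section~\ref{sec:walks}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $H=\emptyset$ and scan the edges by non-decreasing weight. An edge
counts as heavier than another if it is scanned later. A \emph{detour} for the
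current edge $e=uv$ is either
\begin{itemize}
\item the edge set of a $u$--$v$ path in $H$ of length at most $2k-1$, or
\item the edge set of a $u$--$v$ path in $H$ of length at most $k$, with one
edge left out.
\end{itemize}
Detours are non-empty since $G$ is simple. Greedily choose a maximal family of
pairwise disjoint detours. If it has more than $f$ members, discard $e$.
Otherwise add $e$ to $H$, and let $F_e$ be the union of the family. For fixed
$k$ this takes polynomial time.

For correctness, let $|F|\le f$. It suffices to show that the ends of each edge
$e\notin F$ are at distance at most $(2k-1)w(e)$ in $H$, with weights taken in
$G-F$. This is clear if $e\in H$. Otherwise some detour for $e$ avoids $F$, and
each of its edges has weight at most $w(e)$. For a detour of the first kind we
are done. For the second kind, the ends of the omitted edge are joined in $G-F$
by the detour together with $e$. So that edge has weight at most $kw(e)$, and
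the whole path has weight at most $(2k-1)w(e)$.

For the size, let $m=|H|$. Say that $e,e'\in H$ conflict if $e'\in F_e$ or
$e\in F_{e'}$. A closed walk that uses its heaviest edge $e=uv$ exactly once
contains a $u$--$v$ path of lighter edges. By maximality $F_e$ meets every
detour for $e$. So it contains an edge of this path if the path has length at
most $2k-1$, and two edges if it has length at most $k$. This proves (B).

There are at most $2kfm$ conflicting pairs, so at most $m/2$ edges have more
than $g=8kf$ conflicts. Delete them, and take a bipartite subgraph with at least
half of the remaining edges. Let $d=\lfloor m/(4n)\rfloor$. If $d<Kg$ then
$m=O(fn)$, so assume $d\ge Kg$. Keep exactly $nd$ edges, and split each node $v$
into $\lceil\deg(v)/d\rceil$ nodes of degree at most $d$. This gives at most
$3n$ nodes. Every closed walk of the new graph comes from a closed walk of $H$
with the same edges, so the new graph is $(n,d,g)$-blocked.

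Lemmas~\ref{lem:upper} and~\ref{lem:many} now give $d^k=O(n(1+\mu))$. Hence
$d=O(n^{1/k})$ for $k\ge800$, $d=O(n^{1/k}+(g^3n)^{1/(k+2)})$ for odd $k$, and
$d=O(n^{1/k}+(g^2n)^{1/(k+1)})$ for even $k$. Since $m=O(nd)$, the theorem
follows.
\end{proof}

\section{Bounding the number of capped $k$-walks}\label{sec:walks}

Fix an $(n,d,g)$-blocked graph with $d\ge g\ge2$. A ball of radius $r$ has at
most $2d^r$ nodes. Subwalks and reversals of generic walks are generic. We begin
with three more basic properties.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(i)] A generic walk is a shortest path.
\item[(ii)] Let $P,Q$ be generic walks with the same last node. If an edge of
$P$ conflicts with an edge of $Q$, then the two are followed by equally many
edges. In particular, no two edges of one generic walk conflict.
\item[(iii)] A generic walk of length at most $(k+1)/2$ is determined by its
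first and last nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $x_0\in Z(x_0x_1)$, we have $\dist(x_0,x_\ell)\ge\ell-1$. The graph is
bipartite, so the distance is $\ell$.

(ii) Let $t$ be the last node, and let the edges $e,e'$ be followed by $h,h'$
edges. An endpoint of $e'$ lies in $Z(e)$ and is within distance $h'$ of $t$. So
$h\le\dist(t,Z(e))\le h'$, and symmetrically $h'\le h$.

(iii) Take two such walks with the same ends. By (i), their common nodes occur
at the same positions. If the walks differ, then two subwalks with the same ends
form a cycle of length at most $k+1$. By (ii), each edge of this cycle conflicts
with at most one other edge of it. This contradicts (B).
\end{proof}

\begin{lemma}\label{lem:tops}
Let $\mathcal W$ be a set of paths between two fixed nodes. Suppose that either
\begin{enumerate}
\item[(i)] every path in $\mathcal W$ has length at most $k$, and its heaviest
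edge conflicts with none of its edges; or
\item[(ii)] every path in $\mathcal W$ has length at most $(k+1)/2$, and its
heaviest edge conflicts with at most one of its edges.
\end{enumerate}
Then at most $kg+1$ edges occur as the heaviest edge of a path in $\mathcal W$.
\end{lemma}

\begin{proof}
Choose $W_0\in\mathcal W$ whose heaviest edge $e_0$ is as light as possible. Let
$W\in\mathcal W$ have heaviest edge $e\ne e_0$. The closed walk formed by $W$
and $W_0$ uses its heaviest edge $e$ exactly once. In both cases (B) shows that
$e$ conflicts with an edge of $W_0$. There are at most $kg$ such edges $e$.
\end{proof}

For $1\le j\le b$, a \emph{fork of depth $j$ from $(v,v')$} is a $v$--$v'$ path
of length $2j$ whose two \emph{arms}, the walks from $v$ and from $v'$ to its
middle node, are generic. The middle node is the \emph{apex}. The $i$th edge of
an arm has \emph{level} $i$. A fork is \emph{$L$-chained} if both arms are
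subwalks of $L$-chains. By Lemma~\ref{lem:generic}, two edges of a fork can
conflict only if they have the same level. Since $b\le k/2$, a fork from
$(v,v')$ is determined by its apex, and so there are at most $d^j$ of depth $j$.

\begin{lemma}\label{lem:forks}
For $1\le j\le(k-1)/2$ there are $O(gd^{j-1})$ forks of depth $j$ from any pair
$(v,v')$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of edges on walks of length at most $j-1$ from $v'$. Then
$|Y|\le2d^{j-1}$. Discard the $O(gd^{j-1})$ forks whose apex lies in
$\bigcup_{e\in Y}Z(e)$. No edge incident to a remaining apex conflicts with an
edge of $Y$.

Fix the node $x$ that precedes the apex on the arm from $v$. There are at most
$d^{j-1}$ choices. Take two remaining forks with this $x$, with apexes $t\ne t'$
and with arms $Q,Q'$ from $v'$. Forks are paths, so $x$ is on neither $Q$ nor
$Q'$. The parts of $Q$ and $Q'$ after their last common node, together with $tx$
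and $xt'$, form a cycle of length at most $2j+2\le k+1$.

Four edges of this cycle are incident to $t$ or $t'$. Every other edge lies in
$Y$ and conflicts with none of these four. By Lemma~\ref{lem:generic}(ii),
applied to the reversals of $Q$ and $Q'$, such an edge has at most one conflict
on the cycle. So by (B) the heaviest edge is one of the four, and it conflicts
with two of the other three. Hence a cycle edge at $t$ conflicts with a cycle
edge at $t'$. Given the fork with apex $t$, this leaves $O(g)$ choices for $t'$.
\end{proof}

For even $k$, the depth $b=k/2$ is just outside this range.

\begin{lemma}\label{lem:even}
Let $k$ be even, let $v$ be a node, and let $S$ be a set of at most $g$ nodes.
In total there are $O(g^2d^{b-1})$ $1$-chained forks of depth $b$ from the pairs
$(v,v')$ with $v'\in S$.
\end{lemma}

\begin{proof}
Let $vy$ and $v'y'$ be the edges of level $1$. If they conflict, there are at
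most $2gd$ choices for $(y,v',y')$. The rest is a fork of depth $b-1\ge1$ from
$(y,y')$, for which Lemma~\ref{lem:forks} leaves $O(gd^{b-2})$ choices.

Suppose that they do not conflict, and fix $v'\in S$. The weights decrease along
both arms, so the heaviest edge has level $1$ and has no conflict in the fork.
By Lemma~\ref{lem:tops}(i) there are $O(g)$ choices for this edge, and then
$O(d^{b-1})$ for the apex. Now sum over $v'$.
\end{proof}

A \emph{record} of a walk is an edge that is strictly heavier than all later
edges of the walk. We defer the proofs of the next two lemmas to
Section~\ref{sec:omitted}.

\begin{lemma}\label{lem:records}
Let $R$ be a path of length $\lambda\ge1$ that is a subwalk of a $16$-chain. Its
heaviest edge is among its first $31$ edges, and it has at most
$5\lambda/16+20$ records.
\end{lemma}

\begin{lemma}\label{lem:most}
For $1\le\ell\le(k+3)/2$, the number of $\ell$-walks that are not generic is
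$O(gnd^{\ell-1})$.
\end{lemma}

We can now prove our main technical lemma.

\begin{lemma}\label{lem:technical}
Let $k\ge800$ and $200\le j\le b$. There are $O(d^{j-1})$ $16$-chained forks of
depth $j$ from any pair $(v,v')$.
\end{lemma}

\begin{proof}
The \emph{type} of a fork consists of the relative order of its $2j$ edges and
the set of levels at which its arms conflict. There are $O(1)$ types, so we may
fix one.

Write the arms as $(y_0,\dots,y_j)$ and $(y'_0,\dots,y'_j)$. We describe a
process that finds the apex. In state $(p,q)$ it knows $y_p$ and $y'_q$, and the
\emph{remaining path} is the part of the fork between these nodes. It starts in
state $(0,0)$ and stops when $p=j$ or $q=j$. In each step, let $e$ be the
heaviest edge of the remaining path, and let $r$ be its level.

\begin{itemize}
\item The step is \emph{cheap} if the remaining path has length at most
$(k+1)/2$ or contains no edge that conflicts with $e$. We then reveal $e$ and
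its direction, and move to $(r,q)$ or $(p,r)$, according to the arm containing
$e$. The fork has length at most $k$, and $e$ has at most one conflict in it. So
Lemma~\ref{lem:tops} shows that there are $O(g)$ outcomes, given $y_p$ and
$y'_q$.

\item Otherwise the step is \emph{expensive}. Then $e$ conflicts with the edge
of level $r$ on the other arm, and $r>\max(p,q)$. We reveal both edges with
their directions and move to $(r,r)$. Apply Lemma~\ref{lem:records} to the
remaining part of the arm containing $e$. It leaves at most $d^{31}$ choices for
$e$, so there are $O(gd^{31})$ outcomes.
\end{itemize}

The type determines the sequence of states, the kind of each step, and the case
of Lemma~\ref{lem:tops} that applies to it.

Let $r^*$ be the largest $r\le j-200$ such that an expensive step ends in
$(r,r)$, and let $r^*=0$ if there is none. Put $\lambda=j-r^*\ge200$. There are
$O(gd^{r^*})$ possible pairs $(y_{r^*},y'_{r^*})$. This is clear for $r^*=0$.
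Otherwise, choose the first $r^*$ edges of one arm, and then an edge that
conflicts with the last of them.

Consider the steps after state $(r^*,r^*)$. At most one is expensive, since it
ends at a level above $j-200$ and leaves a path of length less than
$400\le(k+1)/2$. In each step, $e$ is a record of the walk formed by the last
$\lambda$ edges of its arm, and different steps use different edges. By
Lemma~\ref{lem:records} there are at most $5\lambda/8+40$ steps. As $g\le d$,
the number of possible apexes is
\[
 O\bigl(gd^{r^*}\cdot d^{31}\cdot g^{5\lambda/8+40}\bigr)
 =O\bigl(d^{\,j+72-3\lambda/8}\bigr)=O(d^{j-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $M$ be the number of ordered pairs $(P,Q)\in\C_L^2$ with the same first node
$s$ and the same last node $t$. By Cauchy--Schwarz, $|\C_L|^2\le9n^2M$. So it
suffices to prove that $M=O(nd^k(1+\mu))$.

Let $e=(u,v)$ and $e'=(u',v')$ be the caps of $P$ and $Q$, directed along the
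walks. By Lemma~\ref{lem:generic}(iii), the tuple $(e,e',s,t)$ determines
$(P,Q)$. If the caps are the same edge, they have the same direction by
Lemma~\ref{lem:generic}(i), and so $P=Q$. This accounts for at most $3nd^k$
pairs. By symmetry we may now assume that $e$ is heavier than $e'$. We fix $e$,
for which there are $2nd$ choices, and show that there are $O(\mu d^{k-1})$
pairs with this $e$.

The closed walk formed by $P$ and $Q$ uses its heaviest edge $e$ exactly once.
Apply Lemma~\ref{lem:generic}(ii) to the two halves ending at $s$ and to the two
ending at $t$. It shows that no edge of this walk other than $e'$ can conflict
with $e$. By (B), $e'$ does conflict with $e$, so there are at most $2g$ choices
for $e'$.

The subwalks from $v$ and $v'$ to $t$ are shortest paths of length $b$. Suppose
that they first meet after $j$ steps. Then either $j=0$ and $v=v'$, or their
first $j$ edges form an $L$-chained fork from $(v,v')$. Define $i\le a$ in the
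same way from the walks from $u$ and $u'$ to $s$. The two caps and these initial
parts form a closed walk of length $2(i+j+1)$, in which only $e'$ conflicts with
$e$. By (B) its length is at least $k+2$, so
\begin{equation}\label{eq:late}
 i+j\ge k/2 .
\end{equation}
Fix $i$ and $j$. Given the two meeting points, there are at most $d^{k-1-i-j}$
choices for $(s,t)$.

\emph{Case 1: $k\ge800$.} By~\eqref{eq:late}, one of $i,j$ is at least $200$. We
use Lemma~\ref{lem:technical} on that side and the trivial bound on the other.
This gives $O(d^{k-2})$ pairs for each $e'$, and $O(gd^{k-2})=O(d^{k-1})$ in
total.

\emph{Case 2: $k$ is odd.} Since $i,j\le(k-1)/2$, both are positive
by~\eqref{eq:late}. Lemma~\ref{lem:forks} applies on both sides. It gives
$O(g^2d^{k-3})$ pairs for each $e'$, and $O(g^3d^{k-3})$ in total.

\emph{Case 3: $k$ is even.} If $i\ge1$, we use Lemma~\ref{lem:forks} on the side
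of $s$ and the trivial bound on the other side. This gives $O(g^2d^{k-2})$ pairs
in total. If $i=0$, then $u'=u$, and $j=b$ by~\eqref{eq:late}. Apply
Lemma~\ref{lem:even} to the set $S$ of nodes $v'$ such that $uv'$ conflicts with
$e$. This again gives $O(d^a\cdot g^2d^{b-1})=O(g^2d^{k-2})$ pairs.
\end{proof}

It remains to show that capped $k$-walks are plentiful.

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Let $W_L$ be the number of folded $L$-walks, so $W_1=2nd$. By Cauchy--Schwarz,
at least $W_L^2/(3n)$ ordered pairs of them have the same last node. At least
half of these pairs form a folded $2L$-walk. Thus $W_{2L}\ge W_L^2/(6n)$, and
$W_L=\Omega(nd^L)$ for $L\in\{1,16\}$.

Let $\cL_0$ be the set of $L$-links and let
$\Delta=\lfloor|\cL_0|/(12kn)\rfloor$. If $K$ is large then
$\Delta=\Omega(d^L)$. To obtain $\cL_{i+1}$ from $\cL_i$, mark at each node the
$\Delta$ lightest links of $\cL_i$ that start there, breaking ties arbitrarily,
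or all of them if there are fewer. Delete the marked links and their reversals.
A round deletes at most $6n\Delta$ links, so $|\cL_k|\ge|\cL_0|/2$. Each $\cL_i$
is closed under reversal. Hence, at each end of a link of $\cL_{i+1}$, there
start at least $\Delta$ links of $\cL_i$ that are no heavier than it.

Choose a central link in $\cL_k$, and extend it in this way at both ends by
links from $\cL_{k-1},\dots,\cL_0$. We obtain at least
$|\cL_k|\Delta^{2k}=\Omega(nd^{(2k+1)L})$ walks of length $(2k+1)L$. From each,
take a $k$-subwalk whose edge number $a+1$ is a heaviest edge of the central
link. Both of its halves are capped and are subwalks of $L$-chains. A given
$k$-walk is obtained at most $Ld^{(2k+1)L-k}$ times, so we get $\Omega(nd^k)$
distinct $k$-walks.

Halves have length at most $k/2+1$. By Lemma~\ref{lem:most}, only
$O(gnd^{k-1})$ $k$-walks have a half that is not generic. For large $K$ this is
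at most half of the walks we found, and the others lie in $\C_L$.
\end{proof}

\section{Hardness of tolerating faults}\label{sec:lower}

We first show that an edge on no short cycle must be covered by a nearby
emulator edge.

\begin{lemma}\label{lem:witness}
Let $H$ be a $(2k-1)$-emulator of an unweighted graph $G$, and let $e=uv$ be an
edge of $G$ on no cycle of length at most $2k$. Then some pair of $H$ is joined
in $G$ by a path of length at most $k$ through $e$.
\end{lemma}

\begin{proof}
A shortest $u$--$v$ path in $H$ has consecutive nodes $s,t$ with
$\alpha:=\dist_G(s,u)\le\dist_G(s,v)$ and $\beta:=\dist_G(t,v)<\dist_G(t,u)$. We
have $\alpha+\dist_G(s,t)+\beta\le2k-1$. Shortest $u$--$s$ and $t$--$v$ paths in
$G$ avoid $e$, while every $u$--$v$ walk of length at most $2k-1$ uses $e$. So a
shortest $s$--$t$ path uses $e$, and its length is $\alpha+1+\beta$. It follows
that $\alpha+\beta\le k-1$.
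\end{proof}

In a graph of girth above $2k$, each pair is joined by at most one such path, so
$|H|\ge|E|/k$. This recovers the lower bound $\Omega(n^{1+1/k})$ under the girth
conjecture. For Theorem~\ref{thm:lower} we need the following set system, which
is constructed in Section~\ref{sec:omitted}.

\begin{lemma}\label{lem:lines}
Let $D\ge2$ and $1\le\delta\le D^C$ be integers, and let $r=\lceil4C\rceil+6$. A
set $X$ of size $\sigma=D^2\delta^2$ has $D$ partitions into \emph{lines} of
size $\delta$ with the following property. For each line $\ell$ of partition $i$
and each $z\in X$, there are fewer than $r$ pairs $(i',v)$ such that $i'\ne i$,
$v\in\ell\setminus\{z\}$, and $v,z$ lie on a common line of partition $i'$.
\end{lemma}

In particular, two lines from different partitions share at most $r$ points.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\delta=\lfloor f/16\rfloor$. Let $q$ be the largest prime such that $D=q+1$
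satisfies $2D^5\delta^2\le n$. Then $D=\Theta((n/f^2)^{1/5})$, and for large $n$
Lemma~\ref{lem:lines} applies with $C=2/\eps$. There is a $D$-regular bipartite
graph $\Gamma$ of girth $8$ with $2(q+1)(q^2+1)\le2D^3$ nodes~\cite{Benson}.

\emph{The graph.} Replace each node $U$ of $\Gamma$ by a copy $X_U$ of $X$, and
assign its $D$ partitions bijectively to the $D$ edges at $U$. For each edge
$UV$, choose a perfect matching between the $UV$-lines of $X_U$ and the
$UV$-lines of $X_V$, and join matched lines completely. The matchings are
specified below. After adding isolated nodes we have a graph $G$ with $n$ nodes
and
\[
 |E|=\Theta(D^4\sigma\delta)=\Theta(D^6\delta^3)=\Theta(f^{3/5}n^{6/5}).
\]

\emph{The faults.} For $u\in X_U$, let $A_V(u)$ be the set of nodes other than
$u$ that share a $UW$-line with $u$ for some $W\ne V$. It has at most $D\delta$
elements and does not depend on the matchings. For an edge $e=uv$ between $X_U$
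and $X_V$, let $F_e$ consist of the other edges between $X_U$ and $X_V$ that are
incident to $u$ or $v$, or that join some $u'\in A_V(u)$ to some $v'\in A_U(v)$.

There are at most $2\delta$ edges of the first kind. Consider an edge $u'v'$ of
the second kind. If $u'$ is on the $UV$-line of $u$, then $v'$ is on the
$UV$-line of $v$, and Lemma~\ref{lem:lines} leaves at most $r^2$ such edges.
Call the other edges of the second kind \emph{remote}.

For a fixed edge $UV$ there are at most $\sigma^2(D\delta)^2=\sigma^3$
quadruples $(u,u',v,v')$ that could give an edge $uv$ with a remote edge $u'v'$.
Under a uniformly random matching of the $h=\sigma/\delta$ lines, both edges are
present with probability at most $1/(h(h-1))\le2\delta^2/\sigma^2$. Fix a
matching for which at most $2\sigma\delta^2$ quadruples are realized. Then at
least half of the $\sigma\delta$ edges between $X_U$ and $X_V$ have at most
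$4\delta$ remote edges. Call these edges \emph{good}. For large $n$, a good edge
has $|F_e|\le6\delta+r^2\le f/2$.

We claim that $e$ lies on no cycle of length at most $6$ in $G-F_e$. Such a
cycle would project onto a tree in $\Gamma$ containing $UV$. The rest of the
cycle projects to a $U$--$V$ walk of length at most $5$ in this tree, which
neither starts nor ends with the edge $UV$. That walk must have the form
$U,W,U,V,W',V$. The middle edge of the corresponding path joins $A_V(u)$ to
$A_U(v)$, so it lies in $F_e$. This is a contradiction.

\emph{Counting paths.} A path of length $2$ or $3$ is \emph{mixed} if its edges
do not all project to one edge of $\Gamma$. We claim that any $s\in X_S$ and
$t\in X_T$ are joined by $O(\delta)$ mixed paths.

First suppose that the projection does not backtrack. Then it is determined by
$S$ and $T$, since $\Gamma$ has girth $8$. There are $\delta$ choices for the
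second node. For a path of length $3$, the third node then lies on two given
lines from different partitions, which leaves at most $r$ choices.

Otherwise, up to exchanging $s$ and $t$, the projection is $S,T,W,T$ with
$W\ne S$. The second node $v\ne t$ lies on the line of neighbours of $s$ in
$X_T$ and shares a $TW$-line with $t$. By Lemma~\ref{lem:lines} there are fewer
than $r$ choices for $(W,v)$, and then $\delta$ for the third node. This proves
the claim.

Now let $H$ be an $f$-EFT $5$-emulator of $G$, and let $e\notin H$ be a good
edge. Suppose that at most $f/2$ mixed paths through $e$ join a pair of $H$. Add
to $F_e$ one edge other than $e$ from each of them, obtaining a set $F$ of at
most $f$ edges. By Lemma~\ref{lem:witness}, some pair of $H$ is joined in $G-F$
by a path of length at most $3$ through $e$. This path is not $e$ alone and it
avoids $F_e$, so it is mixed. This contradicts the choice of $F$.

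So every good edge outside $H$ lies on more than $f/2$ mixed paths that join
pairs of $H$. Each such path has at most three edges, and therefore
\[
 \bigl(|E|/2-|H|\bigr)\cdot f/2\le3|H|\cdot O(\delta).
\]
As $\delta\le f$, we get $|H|=\Omega(|E|)$.
\end{proof}

\section{Omitted proofs}\label{sec:omitted}

Here we prove the three lemmas deferred from Sections~\ref{sec:walks}
and~\ref{sec:lower}.

\begin{proof}[Proof of Lemma~\ref{lem:records}]
A folded walk is capped, so its reversal has only one record, namely its last
edge. If a folded walk consists of $P$ and the reversal of $Q$, then each of its
records is either a record of $P$ or its last edge. By induction, a $16$-link
has at most $5$ records.

The lemma is trivial for $\lambda\le16$. Otherwise $R$ consists of a proper
suffix of a link, at most $\lambda/16$ whole links, and a proper prefix of a
link. Any of these parts may be empty. A record of $R$ in the suffix or in a
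whole link is a record of that link. So $R$ has at most $5+5\lambda/16+15$
records. If $\lambda>31$, the first $31$ edges of $R$ contain a whole link, and
no later edge is heavier than the heaviest edge of that link.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:most}]
A walk that is not generic contains a minimal subwalk $(x_0,\dots,x_j)$ that is
not generic, and $j\ge2$. By minimality, after possibly reversing this subwalk,
\[
 \dist\bigl(x_j,Z(x_0x_1)\bigr)\le j-2 .
\]
There are $2nd$ choices for $(x_0,x_1)$ and then $O(gd^{j-2})$ for $x_j$. The
walk $(x_1,\dots,x_j)$ is generic and has length at most $(k+1)/2$, so it is now
determined by Lemma~\ref{lem:generic}(iii). Hence there are $O(gnd^{j-1})$ such
subwalks. Each lies in $O(d^{\ell-j})$ walks of length $\ell$. Summing over $j$
gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Choose the $D$ partitions independently and uniformly at random. Fix $i$ and
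$y,z\in X$, condition on partition $i$, and let $\ell$ be its line through $y$.
There are at most $D\delta$ candidate pairs $(i',v)$. In one partition, $m$
given points other than $z$ all lie on the line of $z$ with probability at most
$(\delta/\sigma)^m$. By independence, any $r$ given candidates all qualify with
probability at most $(\delta/\sigma)^r$. So the probability that at least $r$
candidates qualify is at most $(D\delta^2/\sigma)^r=D^{-r}$. There are
$D\sigma^2\le D^{5+4C}<D^r$ triples $(i,y,z)$, so some choice of the partitions
works for all of them.
\end{proof}

\end{document}
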